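\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D^{1,2}}

\begin{document}

\title{A short proof of bifurcation from bubbles in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B32; 35B33; 35J60}
\keywords{Critical exponent, Neumann problem, cones, bifurcation}

\begin{abstract}
Pacella, Polvara and Provenzano found a $C^1$ branch of nonradial solutions of the
critical Neumann problem in cones, which leaves the standard bubble when a simple first
Neumann eigenvalue of the spherical section crosses $N-1$. We give a short proof in the
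energy space. One identity for the linearized quadratic form gives both the kernel and
the transversality condition, and no pointwise estimate of the solutions is needed.
For $N\ge5$ the original proof uses a restriction on the section which is missing from
the statement. We show, by an example with $N=6$, that it cannot simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $p=2^*-1=\frac{N+2}{N-2}$. Given a smooth domain $D$ whose closure lies
in the open upper hemisphere $\S^{N-1}_+$, set
$\Sigma_D=\{\rho\theta:\rho>0,\ \theta\in D\}$ and consider
\begin{equation}\label{P}
\begin{cases}
-\Delta v=v^p,\quad v>0&\text{in }\Sigma_D,\\
\partial_\nu v=0&\text{on }\partial\Sigma_D\setminus\{0\}.
\end{cases}
\end{equation}
Solutions are meant in the weak sense, in
$\D(\Sigma_D)=\{v\in L^{2^*}(\Sigma_D):|\nabla v|\in L^2(\Sigma_D)\}$.
Whatever $D$ is, \eqref{P} is solved by the bubble
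\[
U(x)=(N(N-2))^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2}
\]
and by its rescalings.

Convex cones carry no other solution, by Lions, Pacella and Tricarico \cite{LPT}; see
also \cite{CFR}. The first nonradial solutions in nonconvex cones are due to Clapp and
Pacella \cite{CP}. Ciraolo, Pacella and Polvara \cite{CPP} then obtained them whenever
the first positive Neumann eigenvalue $\lambda_1(D)$ of $-\Delta_{\S^{N-1}}$ is smaller
than $N-1$.

The threshold $\lambda_1(D)=N-1$ was studied by Pacella, Polvara and Provenzano
\cite{PPP}. In polar coordinates $\theta=(r,\omega)$ about the north pole, they deform
the cone by
\[
\phi_\alpha(r,\omega)=(\alpha r,\omega),\qquad D_\alpha=\phi_\alpha(D),\qquad
\Phi_\alpha(\rho\theta)=\rho\,\phi_\alpha(\theta).
\]
Their argument requires
\begin{equation}\label{H}
r\cot r>\frac{N-4}{N-2}\qquad\text{in }D
\end{equation}
(see \cite[Proposition 2.4 and Lemma 3.13]{PPP}), which is automatic for $N=3,4$.
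Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.2]{PPP}.

\begin{theorem}\label{main}
Suppose that $\lambda_1(D)=N-1$ is simple, with eigenfunction $Y$, and that \eqref{H}
holds. Then $(1,U)$ is a bifurcation point. Namely, there are $\epsilon>0$ and pairs
$(\alpha_s,v_s)$, $|s|<\epsilon$, such that:
\begin{enumerate}
\item $s\mapsto(\alpha_s,v_s\circ\Phi_{\alpha_s})$ is a $C^1$ curve in
$\R\times\D(\Sigma_D)$, with $(\alpha_0,v_0)=(1,U)$;
\item $v_s$ is a positive solution of \eqref{P} in $\Sigma_{D_{\alpha_s}}$, and it is
nonradial for $s\ne0$.
\end{enumerate}
The tangent at $s=0$ is
$\big(-\gamma\int_DY^3,\ 2^{N/2}\rho(1+\rho^2)^{-N/2}Y\big)$, for some $\gamma>0$.
\end{theorem}

The statement printed in \cite{PPP} differs from this one in two places. First, it omits
\eqref{H}, although its proof uses it. Without some such hypothesis the theorem is false.

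\begin{theorem}\label{counter}
For $N=6$ there is a smooth domain $D$, with $\overline D\subset\S^5_+$ and $\Sigma_D$
Lipschitz, such that $\lambda_1(D)=N-1$ is simple and all the solutions $(\alpha,v)$
close to $(1,U)$ are radial.
\end{theorem}

Second, it contains the expression ``$D_{\alpha_s}\ne D_{\alpha_1}$'', which may be
intended as $\alpha_s\ne1$ for $s\ne0$. This is not among the conclusions of the
Crandall--Rabinowitz theorem, and \cite{PPP} gives no argument for it. Our formula for
the tangent proves it when $\int_DY^3\ne0$. We do not prove it when $\int_DY^3=0$.
The global alternative, a separate theorem of \cite{PPP}, is not considered here.

The proof in \cite{PPP} relies on the explicit spectrum of the weighted operator
$U^{1-p}\Delta$ on the cones $\Sigma_{D_\alpha}$, on Berger's formula for the variation
of an eigenvalue, and on the differentiability in $\alpha$ of the inverse Laplacian in a
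weighted supremum norm. We need none of these. On the cylinder $\R\times D$, the
linearized quadratic form is a square plus the Poincar\'e deficit of the section, see
\eqref{key}. This identifies the kernel and reduces transversality to differentiating one
integral. The branch then comes from the implicit function theorem in $H^1$. In that space
the nonlinearity is only $C^1$ when $N>6$, but the missing derivative is recovered from a
single scalar equation.

The dilations, the restriction to Kelvin invariant functions and the idea of the estimate
in Proposition \ref{sign} come from \cite{PPP}. Dividing the equation by the amplitude is
the device of Crandall and Rabinowitz \cite{CR}. The Emden--Fowler variables and the
factorization of the P\"oschl--Teller operator are classical; for the role of this
operator in symmetry breaking see \cite{CW,FS}. Bifurcation from a lower dimensional
ground state was used by Dancer \cite{Da}. For related equations on cylinders, the lack
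of smoothness of the power is overcome by pointwise control of the solutions in
\cite{ABIK,Le}.

\medskip
\textbf{Organization of the paper.} Section \ref{sec2} contains the geometric computation
and the change of variables. Theorem \ref{main} is proved in Section \ref{sec3}.
Section \ref{sec4} proves Theorem \ref{counter} and is not needed for
Theorem \ref{main}.

\section{Geometric preliminaries}\label{sec2}

\subsection{Dilations on the sphere}
Pulling back the round metric by $\phi_\alpha$, we identify $D_\alpha$ with
$(D,g_\alpha)$. The metric and its volume density with respect to the round measure
$d\sigma$ are
\[
g_\alpha=\alpha^2dr^2+\sin^2(\alpha r)\,g_{\S^{N-2}},\qquad
J_\alpha=\alpha\Big(\frac{\sin\alpha r}{\sin r}\Big)^{N-2}.
\]
Both are smooth in $(\alpha,\theta)\in(0,2)\times\overline D$, because $\phi_\alpha$ is
linear in normal coordinates at the pole. We write
$\langle\nabla\cdot,\nabla\cdot\rangle_\alpha$ for the $g_\alpha$-product of angular
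gradients. Keeping the eigenfunction $Y$ of $D$ fixed, we set
\[
q(\alpha)=\int_D\big(|\nabla Y|_\alpha^2-(N-1)Y^2\big)J_\alpha\,d\sigma,
\qquad\text{so that } q(1)=0.
\]

\begin{proposition}\label{sign}
If \eqref{H} holds, then $q'(1)<0$.
\end{proposition}

\begin{proof}
Let $b=r\cot r\in(0,1]$. At $\alpha=1$ we have $\partial_\alpha J_\alpha=1+(N-2)b$ and
\[
\partial_\alpha|\nabla Y|_\alpha^2=-2Y_r^2-2b\,(|\nabla Y|^2-Y_r^2)\le-2b|\nabla Y|^2.
\]
Using $\int_D|\nabla Y|^2=(N-1)\int_DY^2$ twice, we get
\[
q'(1)\le\int_Db\,\big((N-4)|\nabla Y|^2-(N-2)(N-1)Y^2\big)
\le(N-1)\int_D\big((N-4)_+-(N-2)b\big)Y^2<0.\qedhere
\]
\end{proof}

\subsection{From the cone to the cylinder}\label{cyl}
Let $a=\frac{N-2}2$, $m=\frac N2$ and $\C=\R\times D$. Integrals on $\C$ are taken with
respect to $dt\,d\sigma$. Recall that $H^1(\C)\subset L^{p+1}(\C)$. The substitution
\[
v\big(e^t\phi_\alpha(\theta)\big)=e^{-at}u(t,\theta)
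\]
gives
\[
\int_{\Sigma_{D_\alpha}}|\nabla v|^2=\int_\C\big(u_t^2+|\nabla u|_\alpha^2+a^2u^2\big)J_\alpha,
\qquad
\int_{\Sigma_{D_\alpha}}|v|^{p+1}=\int_\C|u|^{p+1}J_\alpha
\]
for $v$ vanishing near $0$ and $\infty$. Such functions are dense, by the usual cut-off
argument, so the substitution is an isomorphism between $\D(\Sigma_{D_\alpha})$ and
$H^1(\C)$. Problem \eqref{P} in $\Sigma_{D_\alpha}$ amounts to finding $u\ne0$ with
\begin{equation}\label{weak}
\int_\C\big(u_t\varphi_t+\langle\nabla u,\nabla\varphi\rangle_\alpha+a^2u\varphi\big)J_\alpha
=\int_\C u_+^p\varphi J_\alpha\qquad\forall\varphi\in H^1(\C).
\end{equation}
Indeed, $\varphi=u_-$ gives $u\ge0$, and then $v>0$ by the strong maximum principle.

With $S(t)=1/\cosh t$, the bubble becomes $W=(am)^{a/2}S^a$. It solves \eqref{weak} for
every $\alpha$, and
\begin{equation}\label{W}
-W''+a^2W=W^p,\qquad pW^{p-1}=m(m+1)S^2.
\end{equation}
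We work in the space $H$ of functions in $H^1(\C)$ that are even in $t$, which correspond
to Kelvin invariant $v$. For $u\in H$ it is enough to check \eqref{weak} on
$\varphi\in H$, since both sides vanish for odd $\varphi$.

\section{The bifurcation result}\label{sec3}

\subsection{The linearized problem}
The linearization of \eqref{weak} at $W$ is the symmetric form
\[
Q_\alpha(z,\varphi)=\int_\C\big(z_t\varphi_t+\langle\nabla z,\nabla\varphi\rangle_\alpha
+(a^2-pW^{p-1})z\varphi\big)J_\alpha .
\]
Put $B=\partial_t+m\tanh t$. Then $B^*B=-\partial_t^2+m^2-m(m+1)S^2$ and $m^2-a^2=N-1$,
so \eqref{W} gives
\begin{equation}\label{key}
Q_\alpha(z,\varphi)=\int_\C Bz\,B\varphi\,J_\alpha
+\int_\C\big(\langle\nabla z,\nabla\varphi\rangle_\alpha-(N-1)z\varphi\big)J_\alpha .
\end{equation}
Define $L_\alpha:H\to H^*$ by
$\langle L_\alpha z,\varphi\rangle=Q_\alpha(z,\varphi/J_\alpha)$. The coefficients are
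smooth in $(\alpha,\theta)$, so $L_\alpha$ is smooth in $\alpha$ in operator norm. We
write $L'_\alpha$ for its derivative.

\begin{lemma}\label{lin}
Let $\psi=S^mY$. Then $\ker L_1=\R\psi$, the range of $L_1$ is
$\{f\in H^*:\langle f,\psi\rangle=0\}$, and $\langle L_1'\psi,\psi\rangle<0$.
\end{lemma}

\begin{proof}
Since $B\psi=0$, \eqref{key} gives $L_1\psi=0$. Conversely, let $L_1z=0$. The function
$\bar z(t)=\int_Dz\,d\sigma$ lies in $H^1(\R)$ and solves
$-\bar z''+a^2\bar z=pW^{p-1}\bar z$, as does $W'$. Their Wronskian is constant and
integrable, hence zero, so $\bar z$ is a multiple of $W'$. But $\bar z$ is even and $W'$
is odd, so $\bar z=0$. By the Poincar\'e inequality on $D$, both integrals in \eqref{key}
for $Q_1(z,z)=0$ are then nonnegative, and so both vanish. The first gives
$z=S^my(\theta)$, and the second gives $y\in\R Y$.

As $W\to0$ at infinity, multiplication by $W^{p-1}$ is compact from $H$ to $H^*$, by
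Rellich's theorem. Thus $L_1$ is a symmetric compact perturbation of an isomorphism, and
the Fredholm alternative gives its range.

Finally, $Q_1(\psi,\cdot)=0$, so the factor $1/J_\alpha$ does not contribute to
$\langle L_1'\psi,\psi\rangle$. By \eqref{key} and Proposition \ref{sign},
\[
\langle L_1'\psi,\psi\rangle=\partial_\alpha Q_\alpha(\psi,\psi)\big|_{\alpha=1}
=q'(1)\int_\R S^{2m}\,dt<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $u=W+z$ with $z\in H$, equation \eqref{weak} reads
\begin{equation}\label{eq}
L_\alpha z=R(z),\qquad R(z)=(W+z)_+^p-W^p-pW^{p-1}z .
\end{equation}
Since $p>1$, the map $R$ is $C^1$ from $L^{p+1}$ to $L^{(p+1)/p}$, hence from $H$ to
$H^*$. Also $R(0)=0$ and $R'(0)=0$.

\smallskip
\emph{Step 1: the branch.}
Let $H_0=\{\eta\in H:\int_\C\eta\psi=0\}$. We look for $z=s\zeta$ with
$\zeta\in\psi+H_0$, and set
\[
G(s,\alpha,\zeta)=L_\alpha\zeta-\int_0^1R'(\tau s\zeta)\zeta\,d\tau .
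\]
For $s\ne0$ this is $L_\alpha\zeta-R(s\zeta)/s$, and $G(0,1,\psi)=0$. The map $G$ is
continuous, and so is its differential in $(\alpha,\zeta)$,
\[
\R\times H_0\ni(\beta,\eta)\longmapsto
\beta L'_\alpha\zeta+L_\alpha\eta-R'(s\zeta)\eta\in H^*.
\]
By Lemma \ref{lin}, this differential is invertible at $(0,1,\psi)$. The implicit function
theorem gives a continuous curve $(\alpha_s,\zeta_s)$, $|s|<\epsilon\le1$, with
$(\alpha_0,\zeta_0)=(1,\psi)$ and $G(s,\alpha_s,\zeta_s)=0$. Hence $z_s=s\zeta_s$ solves
\eqref{eq}. For $s\ne0$,
\[
\int_\C(W+z_s)\psi=s\int_\C\psi^2\ne0,
\]
whereas functions of $t$ alone are orthogonal to $\psi$. By Section \ref{cyl}, $W+z_s$
corresponds to a positive nonradial solution $v_s$.

\smallskip
\emph{Step 2: the branch is $C^1$.}
Dots denote derivatives in $s$. For $s\ne0$ the map $G$ is $C^1$, hence so is the curve.
Along the curve, $s\,\partial_sG=R(z_s)/s-R'(z_s)\zeta_s\to0$ as $s\to0$, and implicit
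differentiation gives
\begin{equation}\label{small}
s\dot\alpha_s\to0,\qquad s\dot\zeta_s\to0,\qquad
\dot z_s=\zeta_s+s\dot\zeta_s\to\psi\quad\text{in }H.
\end{equation}
It remains to show that $\dot\alpha_s$ has a limit. Test \eqref{eq} with $\psi$. As
$\langle L_1\zeta_s,\psi\rangle=0$, we obtain
\begin{equation}\label{scalar}
s(\alpha_s-1)\,d(s)=e(s),\qquad
d(s)=\Big\langle\frac{L_{\alpha_s}-L_1}{\alpha_s-1}\zeta_s,\psi\Big\rangle,\qquad
e(s)=\int_\C R(z_s)\psi .
\end{equation}
The quotient $(L_\alpha-L_1)/(\alpha-1)$, defined as $L_1'$ at $\alpha=1$, is smooth in
$\alpha$. So $d$ is continuous, $d(0)<0$, and $s\dot d(s)\to0$ by \eqref{small}. Next,
\[
\frac{\dot e(s)}s=p\int_\C\frac{(W+s\zeta_s)_+^{p-1}-W^{p-1}}s\,\psi\,\dot z_s .
\]
We have $|\psi|\le CW$, since $Y$ is bounded and $m>a$. Moreover
\[
W\,\big|(W+x)_+^{p-1}-W^{p-1}\big|\le C|x|\,(W+|x|)^{p-1}\qquad\forall x\in\R,
\]
by the mean value theorem if $|x|\le W/2$, and trivially otherwise. The integrand is
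therefore bounded by $C(W+|\zeta_s|)^p|\dot z_s|$. Both $\zeta_s$ and $\dot z_s$ tend to
$\psi$ in $L^{p+1}$, so this bound converges in $L^1$. Dominated convergence, along
a.e.\ convergent subsequences, yields
\[
\frac{\dot e(s)}s\to2c,\qquad c=\frac{p(p-1)}2\int_\C W^{p-2}\psi^3 .
\]
Since $e(0)=0$, also $e(s)/s^2\to c$. Differentiating $\alpha_s-1=e/(sd)$, we conclude
that
\[
\dot\alpha_s=\frac{\dot e}{sd}-\frac e{s^2}\,\frac{d+s\dot d}{d^2}
\longrightarrow\frac c{d(0)} .
\]
Thus the curve is $C^1$. Its tangent is as stated, because $c$ is a positive multiple of
$\int_DY^3$, and $\psi$ corresponds to $2^{N/2}\rho(1+\rho^2)^{-N/2}Y$ on the cone. \qed

\begin{remark}
Condition \eqref{H} served only to give the sign of $q'(1)$, and the curve exists whenever
$q'(1)\ne0$. By first order perturbation theory,
$q'(1)=\frac{d}{d\alpha}\lambda_1(D_\alpha)|_{\alpha=1}\int_DY^2$. So the proof covers
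every $D$ whose simple first eigenvalue crosses $N-1$ with nonzero speed.
\end{remark}

\section{An example without bifurcation}\label{sec4}

In this section $N=6$, so that $p=2$ and $W=6S^2$. We consider domains $D$, symmetric
under a reflection that fixes the north pole, such that for all $\alpha$ near $1$
\begin{equation}\label{A}
\lambda_1(D_\alpha)\ge\lambda_1(D)=5,\qquad
\lambda_2(D_\alpha)\ge3\lambda_1(D_\alpha),\qquad
\text{the eigenfunction of $\lambda_1(D_\alpha)$ is odd.}
\end{equation}
Theorem \ref{counter} follows from the next two propositions.

\subsection{Local uniqueness of the bubbles}

\begin{proposition}
If \eqref{A} holds, every solution $(\alpha,u)$ of \eqref{weak} close enough to $(1,W)$ in
$\R\times H^1(\C)$ has $u=W(\cdot+\tau)$ for some $\tau\in\R$.
\end{proposition}

\begin{proof}
Here $D$ carries the metric $g_\alpha$ and its volume normalized to one. We let $Y$ be the
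eigenfunction of $\lambda_1=\lambda_1(D_\alpha)$ with $\int_DY^2=1$, and $\psi=S^3Y$. All
constants are uniform for $\alpha$ near $1$.

The operator associated with $Q_\alpha$ is $\mathcal L=A-5-\Delta_{g_\alpha}$, where
$A=-\partial_t^2+9-12S^2=B^*B\ge0$. The essential spectrum of $A$ is $[9,\infty)$, so $0$
and $5$ are isolated simple eigenvalues, with eigenfunctions $S^3$ and $W'$. We have
$\mathcal L=A-5$ on the constant angular mode, $\mathcal L\ge A$ on the mode $Y$, and
$\mathcal L\ge10$ on the others. Hence $\mathcal L$ has a uniformly bounded inverse $T$ on
$\{W',\psi\}^\perp\subset L^2$. Set $TW'=T\psi=0$. The form of $\mathcal L+12$ is
equivalent to the squared $H^1$ norm, so $T$ is also uniformly bounded from
$(H^1)^*\supset L^{3/2}$ to $H^1$.

The function $\tau\mapsto\int_\R W(\cdot+\tau)W'$ changes sign at $0$. After a small
translation of $u$ in $t$, we may therefore write $z=u-W=s\psi+\eta$ with
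$\eta\perp W',\psi$. The equation $\mathcal Lz=z^2$ gives $\eta=T(z^2)$. It follows that
$\eta=O(s^2)$, and then $\eta=s^2T(\psi^2)+O(|s|^3)$, in $H^1$. Testing with $\psi$, and
using $\int\psi^3=0$, we find
\begin{equation}\label{red}
s(\lambda_1-5)\int\psi^2=2s^3\int\psi^2T(\psi^2)+O(s^4).
\end{equation}

Split $\psi^2=S^6+S^6(Y^2-1)$ and let $V=\int_D(Y^2-1)^2$. The function $Y^2-1$ is
orthogonal to $1$ and $Y$. Testing the equation of $Y$ with $Y^3$, we get
\[
3\lambda_1V\le\int_D|\nabla(Y^2)|_\alpha^2=\tfrac43\lambda_1\int_DY^4
=\tfrac43\lambda_1(1+V),
\]
so $V\le\frac45$. From $(S^k)''=k^2S^k-k(k+1)S^{k+2}$ we have
$\mathcal L(S^4-2S^2)=8S^6$. Therefore
\[
\int\psi^2T(\psi^2)\le\frac18\int_\R(S^{10}-2S^8)+\frac V{10}\int_\R S^{12}
\le\Big(\frac2{25}-\frac18\Big)\int_\R S^{12}<0 .
\]
Since $\lambda_1\ge5$ and $s$ is small, \eqref{red} forces $s=0$, and so $z=0$.
\end{proof}

\subsection{A thin domain near the equator}

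\begin{proposition}
There is a smooth symmetric domain $D$ satisfying \eqref{A}, with
$\overline D\subset\S^5_+$ and $\Sigma_D$ Lipschitz.
\end{proposition}

\begin{proof}
We take a thin tube around two geodesic arcs which meet just above the equator.

\smallskip
\emph{Step 1: the tubes.}
Represent a point of $\S^5$ by the ray through $(1,x,y)\in\R\times\R\times\R^4$, the last
vector $e_4$ of $\R^4$ pointing north. Let $0<h<\frac12$, $0<\ell<\frac\pi4$,
$\ell<\kappa\le\frac\pi2$ and $k\in\mathbb N$. Define $E_k=\{F<1\}$, where
\[
F=\Big(\frac x{\tan\ell}\Big)^{2k}+\frac{k^2|\tilde y|^2}{1+x^2},\qquad
\tilde y=y-h\big(\sin\kappa-\sqrt{x^2+k^{-2}}\,\cos\kappa\big)e_4 .
\]
This domain is symmetric under $x\mapsto-x$. Let $X$ be the radial vector field of $\R^5$
centred at $(0,h\sin\kappa\,e_4)$. Then $|X\tilde y-\tilde y|\le h/k$. On $\{F=1\}$, where
$|x|<1$, this gives
\[
XF\ge2k\Big(\frac x{\tan\ell}\Big)^{2k}+\frac{2k^2|\tilde y|^2}{(1+x^2)^2}-2h\ge1-2h>0.
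\]
So $E_k$ is smooth and strictly star-shaped, and the cone over it is a Lipschitz epigraph.
As $k\to\infty$, $E_k$ shrinks to the curve in $\S^5_+$ described, in terms of the
longitude $\xi=\arctan x$, by
\[
\cot r(\xi)=h\sin(\kappa-|\xi|),\qquad|\xi|\le\ell .
\]

\smallskip
\emph{Step 2: the thin limit.}
Use the coordinates $\xi$ and $w=\tilde y\cos\xi$. In them $g_\alpha$ is uniformly
elliptic on $E_k$. It converges, uniformly away from $\xi=0$, to a matrix $\Gamma(\xi)$
with
\[
\Gamma_{\xi\xi}=\alpha^2r'^2+\sin^2(\alpha r),\qquad
M:=\sqrt{\det\Gamma}=J_\alpha\sin^6r .
\]
Let $0=\Lambda_0<\Lambda_1<\cdots$ be the min-max values on $H^1(-\ell,\ell)$ of
\[
\int_{-\ell}^\ell\frac{f'^2}{\Gamma_{\xi\xi}}M\,d\xi\Big/\int_{-\ell}^\ell f^2M\,d\xi .
\]
Then $\lambda_j(\phi_\alpha(E_k))\to\Lambda_j(\alpha)$. We recall the standard argument
(compare \cite{HR}).

For the upper bound, take $f$ smooth and constant near $0$; such functions are dense. Use
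the test function $f+f'\sum_i\Gamma_{\xi i}w_i/\Gamma_{\xi\xi}$, whose squared gradient
tends uniformly to $f'^2/\Gamma_{\xi\xi}$.

For the lower bound, pass to the variables $(\xi,kw)$. The domains become convex and
increase to a cylinder, so they have uniformly bounded extension operators. Normalized
eigenfunctions are bounded in $H^1$, with transverse derivatives $O(1/k)$ in $L^2$. Along
a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to functions of $\xi$
which are orthonormal for the weight $M$. The inequality
$|\nabla u|_\alpha^2\ge u_\xi^2/(g_\alpha)_{\xi\xi}$ and lower semicontinuity give the
bound.

The same argument applies along convergent sequences of $(\alpha,\ell,\kappa)$, so the
convergence is locally uniform in these parameters. It also shows that first
eigenfunctions tend to an eigenfunction of $\Lambda_1$, which is odd by Sturm's theorem.
For large $k$ the first eigenvalue is simple, so its eigenfunction is even or odd, and
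hence it is odd.

The convergence of the first eigenvalue extends to its derivatives at $\alpha=1$. Indeed,
the coefficients of $g_\alpha$ are holomorphic in $\alpha$ near $1$, uniformly on the
hemisphere, and the spectral gaps are uniform. By analytic perturbation theory
\cite[Chapter VII]{Ka}, the functions $\lambda_1(\phi_\alpha(E_k))$ are holomorphic and
uniformly bounded on a fixed disc about $1$, so Vitali's theorem applies. The same holds
for $\Lambda_1$ as $h\to0$.

\smallskip
\emph{Step 3: the limit problem for small $h$.}
For $h=0$,
\[
\Lambda_j(\alpha)=\Big(\frac{j\pi}{2\ell\sin(\alpha\pi/2)}\Big)^2,
\]
and the eigenfunction of $\Lambda_1$ is $\sin\frac{\pi\xi}{2\ell}$. Thus
$\Lambda_2=4\Lambda_1$ and $\Lambda_1''(1)>0$, while $\Lambda_1(1)-5$ changes sign at
$\ell_0=\frac\pi{2\sqrt5}<\frac\pi4$. For small $h$ we have
$b=r\cot r=\frac\pi2h\sin(\kappa-|\xi|)+O(h^2)$ and, at $\alpha=1$,
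\[
\partial_\alpha\log M=1+4b,\qquad\partial_\alpha\log\Gamma_{\xi\xi}=2b+O(h^2).
\]
Differentiating the Rayleigh quotient at the eigenfunction, we obtain, locally uniformly
in $(\ell,\kappa)$,
\[
\frac{\Lambda_1'(1)}{\Lambda_1(1)}=\frac{2\pi h}\ell I(\ell,\kappa)+o(h),\qquad
I(\ell,\kappa)=\int_0^\ell\sin(\kappa-\xi)
\Big(\cos^2\frac{\pi\xi}{2\ell}-2\sin^2\frac{\pi\xi}{2\ell}\Big)d\xi .
\]
An elementary integration gives
\[
19\,I(\ell_0,\kappa)=11\cos\kappa-8\cos(\kappa-\ell_0).
\]
This is negative at $\kappa=\frac\pi2$. Since
$\cos\ell_0\ge1-\frac{\pi^2}{40}>\frac8{11}$, it is positive at some $\kappa_0$ slightly
larger than $\ell_0$.

\smallskip
\emph{Step 4: choice of the parameters.}
Fix a small $\delta\in(0,\kappa_0-\ell_0)$ such that these two signs of $I$ persist for
$|\ell-\ell_0|\le\delta$. Then fix $h$ small, and finally $k$ large. Write
$\lambda(\alpha)=\lambda_1(\phi_\alpha(E_k))$. By Steps 2 and 3, for all $(\ell,\kappa)$
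in the rectangle $[\ell_0-\delta,\ell_0+\delta]\times[\kappa_0,\frac\pi2]$ we have
\[
\overline{E_k}\subset\S^5_+,\qquad\lambda''(1)>0,\qquad\lambda_2(E_k)>3\lambda_1(E_k),
\]
and the first eigenfunction is odd. Moreover, $\lambda(1)-5$ has opposite signs on the
sides $\ell=\ell_0\pm\delta$, and $\lambda'(1)$ has opposite signs on the other two sides.
Both are continuous in $(\ell,\kappa)$, so they have a common zero by the
Poincar\'e--Miranda theorem. There $\lambda$ has a local minimum equal to $5$ at
$\alpha=1$, and $D=E_k$ satisfies \eqref{A}.
\end{proof}

\end{document}
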